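\documentclass[11pt,a4paper,reqno]{article}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Pol}{\mathfrak{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Co}{\mathcal{C}_o}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that supercritical percolation\\ on graphs of polynomial growth is local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
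Martineau and Panagiotis proved that, on transitive graphs of superlinear polynomial growth, the percolation density $\theta$ is analytic above $p_c$, and that a ball of radius $k$ determines its holomorphic extension up to an error exponentially small in $k$. We give a short proof of this theorem, starting from the same two external results as they do. A single Peierls estimate bounds all Taylor coefficients of $\theta$, so that interfaces and their inclusion--exclusion expansion are not needed. Uniform coarse connectedness of cutsets comes from a lamplighter-type cover, with no analysis of nilpotent groups or quasi-isometries. The local forms of supercritical sharpness and cluster repulsion follow from the same estimate.
\end{abstract}

\section{Introduction}

In Bernoulli percolation of parameter $p$, the edges of a graph $\GG$ are independently declared \emph{open} with probability $p$ and \emph{closed} otherwise. The law of the resulting configuration $\omega$ is denoted by $\PP_{p,\GG}$ or $\PP_p$, and the components of the open subgraph are called \emph{clusters}. Unless stated otherwise, our graphs are simple, connected and locally finite. When $\GG$ is transitive, we fix a vertex $o$, write $\Co$ for its cluster, and set
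\[
\theta_\GG(p)=\PP_{p,\GG}(|\Co|=\infty),\qquad p_c(\GG)=\sup\{p:\theta_\GG(p)=0\}.
\]

Let $B_r(x)$ be the ball of radius $r$ around $x$, and let $B_r=B_r(o)$. For transitive graphs $\GG$ and $\HH$, let $R(\GG,\HH)$ be the supremum of the radii $r$ for which their $r$-balls are isomorphic as rooted graphs. Schramm conjectured that, among graphs with $p_c<1$, the value $p_c(\HH)$ tends to $p_c(\GG)$ as $R(\GG,\HH)\to\infty$. Contreras, Martineau and Tassion \cite{CMT23} proved this in the class $\Pol$ of transitive graphs whose growth is superlinear and at most polynomial, and Easo and Hutchcroft \cite{EH} proved it in general.

Martineau and Panagiotis \cite{MP} showed that, within $\Pol$, locality extends from $p_c$ to the whole supercritical regime. Their first result concerns supercritical sharpness. For a fixed graph, this property was established in \cite{CMT24} for the class $\Pol$, and recently in \cite{DERST} for all infinite transitive graphs. The local version reads as follows.

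\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{thm:sharp}
Let $\GG\in\Pol$ and $p_0\in(p_c(\GG),1]$. There exists $c>0$ such that every $\HH\in\Pol$ with $R(\GG,\HH)$ large enough satisfies $p_c(\HH)<p_0$ and, for all $p\in[p_0,1]$ and all vertices $u,v$ of $\HH$,
\[
\PP_{p,\HH}(u\text{ and }v\text{ lie in the same finite cluster})\le e^{-c\,d_\HH(u,v)}.
\]
\end{theorem}

Their main result concerns the regularity of $\theta$. Analyticity on $(p_c,1]$ had been proved for $\mathbb Z^d$ by Georgakopoulos and Panagiotis \cite{GP}. The next theorem extends it to $\Pol$ and makes it local.

\begin{theorem}[{\cite[Theorem 1.4]{MP}}]\label{thm:main}
Let $\GG\in\Pol$ and $p_0\in(p_c(\GG),1)$. There exist $c,C,k_0>0$ and a connected open set $U\subset\mathbb C$ containing $[p_0,1]$ with the following property. If $\HH\in\Pol$ and $R(\GG,\HH)\ge k\ge k_0$, then the restrictions of $\theta_\GG$ and $\theta_\HH$ to $[p_0,1]$ have unique holomorphic extensions $f_\GG$ and $f_\HH$ to $U$, and
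\[
\sup_U|f_\HH-f_\GG|<Ce^{-ck}.
\]
In particular, $\theta_\GG$ is analytic on $(p_c(\GG),1]$.
\end{theorem}

The value $p_0=1$, allowed in \cite{MP}, is covered by any smaller value of $p_0$. In that case uniqueness must refer to agreement with $\theta$ on a left neighbourhood of $1$.

Both theorems rest on a geometric one. A \emph{cutset} between two vertices is a set of vertices meeting all paths that join them. A set of vertices is \emph{$r$-connected} if one can travel between any two of its elements, within the set, by jumps of length at most $r$.

\begin{theorem}[{\cite[Theorem 1.8]{MP}}]\label{thm:cut}
Let $\GG\in\Pol$. There exists $r$ such that, in every $\HH\in\Pol$ with $R(\GG,\HH)\ge r$, all finite minimal cutsets between two vertices are $r$-connected.
\end{theorem}

This paper gives short proofs of these three theorems. No statement of \cite{MP} is used. We rely on the two published results on which \cite{MP} is also built: the local uniqueness estimate of \cite{CMT24}, applied to the single graph $\GG$, and the structure theorem of Tessera and Tointon \cite{TT21}, of which we need only a qualitative consequence. They are stated below as Theorems~\ref{thm:CMT} and~\ref{thm:TT}. We also use two classical facts. In an infinite transitive graph, every vertex lies on a bi-infinite geodesic. Graphs in $\Pol$ are \emph{one-ended}, meaning that the complement of a finite set has exactly one infinite component; see \cite{IS} or \cite[Section 2.1]{CMT24}.

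The argument departs from \cite{MP} in two places. The first is Theorem~\ref{thm:cut}. In \cite{MP}, the graphs are replaced by nilpotent Cayley graphs, their cutsets are lifted to a free nilpotent group where \cite{BB,Tim} apply, and the conclusion is brought back by a new theorem on quasi-isometries. We observe instead that a cutset with two distant parts produces a transitive cover with small balls of the same volume and with exponential growth. This contradicts \cite{TT21}.

The second is analyticity. The method of \cite{GP}, followed in \cite{MP} and, for FK-percolation, in \cite{DG}, writes $1-\theta$ as an exact series of polynomials. For this one must construct interfaces that certify finiteness of $\Co$ from the edges near them, expand over families of interfaces by inclusion--exclusion, and count these families through integer partitions. We bound the Taylor coefficients of $\theta$ directly, which requires only union bounds. A set of $s$ edges contributes to the $s$-th coefficient only if each of its edges can be made pivotal by changing the others. Such a set lies along a coarsely connected set through $o$ which either has size $O(s)$ or contains a positive proportion of atypical regions. Hence the coefficient grows at most exponentially in $s$. It is then enough to compare $\theta_\GG$ and $\theta_\HH$ for real $p$, since Hadamard's three-circles theorem carries the comparison to the complex plane.

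Several ingredients are borrowed. The parity argument in Section~\ref{sec:cut} is that of Tim\'ar \cite{Tim}, and the cover is an instance of the standard voltage construction; see \cite{DM,dlST} for other uses of such covers of transitive graphs. That a coarse boundary of a finite cluster consists of atypical regions goes back to Kesten and Zhang \cite{KZ}, and Pete \cite{Pete} extended this to the places where the cluster touches the infinite one. Lemma~\ref{lem:contour} is a version of these ideas, close to \cite[Proposition 3.1]{MP}. Coarse-graining along a net and locating cutsets with a bi-infinite geodesic are done as in \cite{CMT23,CMT24}. Finally, \eqref{eq:russo} is the usual iterated form of Russo's formula.

\paragraph{Structure of the paper} Section~\ref{sec:cut} contains the geometry and proves Theorem~\ref{thm:cut}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. In Section~\ref{sec:tails}, we read off Theorem~\ref{thm:sharp}, together with the bounds of \cite{MP} on cluster repulsion and cluster size.

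\section{Coarse connectedness of minimal cutsets}\label{sec:cut}

For a set $A$ of vertices, $\partial A$ denotes the set of vertices outside $A$ that have a neighbour in $A$. We call $A$ connected if it induces a connected subgraph.

\subsection{A cover with exponential growth}

\begin{theorem}[{Tessera--Tointon \cite[Theorem 1.3]{TT21}}]\label{thm:TT}
For every $\Delta\ge1$ there exists $n_0(\Delta)\ge 1$ such that every transitive graph satisfying $|B_{3N}|\le\Delta|B_N|$ for some $N\ge n_0(\Delta)$ has at most polynomial growth.
\end{theorem}

The conclusion in \cite{TT21} is that the graph is quasi-isometric to a locally finite Cayley graph of a virtually nilpotent group, with quantitative bounds. We retain only what this says about growth.

\begin{proposition}\label{prop:cut}
Let $\HH=(V,E)$ be an infinite transitive graph with $|B_{3N}|\le\Delta|B_N|$ for some $N\ge n_0(\Delta)$. If $A$ and $V\setminus A$ are connected and $\partial A$ is finite, then $\partial A$ is $3N$-connected.
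\end{proposition}

\begin{proof}
Suppose that $\partial A$ is the union of two non-empty sets $\Gamma_1$ and $\Gamma_2$ at distance more than $3N$. Let $\Pi_i$ be the finite set of edges between $A$ and $\Gamma_i$. Every closed walk crosses $\Pi_1\cup\Pi_2$ an even number of times, and a closed walk of length at most $6N$ cannot visit both $\Gamma_1$ and $\Gamma_2$. Setting $\mathcal P=\{g\Pi_1:g\in\mathrm{Aut}(\HH)\}$, we deduce that
\begin{equation}\label{eq:even}
\text{closed walks of length at most $6N$ cross each $\Pi\in\mathcal P$ an even number of times.}
\end{equation}
On the other hand, pick an edge of $\Pi_1$ and an edge of $\Pi_2$, and join their endpoints inside $A$ and inside $V\setminus A$. This gives a closed walk $\kappa$ that crosses $\Pi_1$ exactly once. We take its starting point as the origin $o$.

\emph{The cover.} For a finite walk $w$, let $\sigma(w)$ be the set of all $\Pi\in\mathcal P$ that $w$ crosses an odd number of times. The members of $\mathcal P$ have the same finite diameter, so each edge belongs to finitely many of them and $\sigma(w)$ is finite. Consider the possibly disconnected graph whose vertices are the pairs $(x,\tau)$, with $x\in V$ and $\tau$ a finite subset of $\mathcal P$, in which $(x,\tau)$ is joined to $(y,\tau\sd\sigma(xy))$ for each neighbour $y$ of $x$. It is locally finite. The maps
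\[
(x,\tau)\longmapsto(gx,\,g\tau\sd\tau_0),\qquad g\in\mathrm{Aut}(\HH),\quad \tau_0\subset\mathcal P\text{ finite},
\]
are automorphisms and act transitively. Hence the component $\widehat\HH$ of $(o,\varnothing)$ is a transitive graph. Its ball $\widehat B_m$ consists of the pairs $(x,\sigma(w))$, where $w$ is a walk of length at most $m$ from $o$ to $x$. For $m\le3N$, property \eqref{eq:even} shows that $x$ determines $\sigma(w)$, so that $|\widehat B_m|=|B_m|$. By Theorem~\ref{thm:TT}, the growth of $\widehat\HH$ is at most polynomial.

\emph{The contradiction.} Choose $\ell$ at least the length of $\kappa$ and such that $\Pi_1$ lies inside $B_\ell$. Let $\gamma$ be a geodesic ray from $o$, and let $g_i$ be an automorphism mapping $o$ to $\gamma(3\ell i)$. The balls $B_\ell(\gamma(3\ell i))$ are disjoint, so $g_i\kappa$ crosses $g_i\Pi_1$ once and does not cross $g_{i'}\Pi_1$ for $i'\ne i$. Given $I\subset\{1,\dots,j\}$, let $w_I$ follow $\gamma$ from $o$ to $\gamma(3\ell j)$, making the detour $g_i\kappa$ for each $i\in I$. Then $g_i\Pi_1\in\sigma(w_I)\sd\sigma(w_\varnothing)$ if and only if $i\in I$, so the sets $\sigma(w_I)$ are distinct. As $w_I$ has length at most $4\ell j$, we get $|\widehat B_{4\ell j}|\ge2^j$ for all $j$, a contradiction.
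\end{proof}

\subsection{Proof of Theorem~\ref{thm:cut}}

Let $d$ be an integer such that $|B_n|=O(n^d)$ in $\GG$, and put $\Delta=35^{d+1}$. Looking at radii that are powers of $35$, we see that
\begin{equation}\label{eq:doubling}
|B_{35N}|\le\Delta|B_N|\quad\text{in $\GG$, for infinitely many $N$.}
\end{equation}
Take such an $N\ge n_0(\Delta)$ and set $r=3N$. Proposition~\ref{prop:cut} applies to every $\HH=(V,E)$ in $\Pol$ with $R(\GG,\HH)\ge r$.

Let $\Gamma$ be a finite minimal cutset between $u$ and $v$ in $\HH$. If it contains $u$ or $v$, it is a singleton. Otherwise, let $A$ and $A'$ be the components of $u$ and $v$ in $V\setminus\Gamma$. By minimality, each vertex of $\Gamma$ has a neighbour in $A$ and one in $A'$. Thus $\partial A=\Gamma$ and $A'\cup\Gamma$ is connected. Every other component of $V\setminus\Gamma$ is adjacent to $\Gamma$, so $V\setminus A$ is connected. Hence $\Gamma$ is $r$-connected.\qed

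\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\GG\in\Pol$ and $p_0\in(p_c(\GG),1)$. Let $D$ be the degree of $\GG$, let $\Delta$ be as in \eqref{eq:doubling}, and set
\[
\delta=(2e^2\Delta^2)^{-4\Delta}.
\]

\subsection{Good vertices and contours}

Let $N\ge1$ and let $y$ be a vertex. A cluster of the configuration restricted to $B_{5N}(y)$ is \emph{crossing} if it meets $B_{2N}(y)$ and contains a vertex with a neighbour outside $B_{5N}(y)$. We call $y$ \emph{$N$-good} if there is exactly one crossing cluster and it meets $B_N(y)$, and \emph{$N$-bad} otherwise. This depends only on the states of the edges inside $B_{5N}(y)$.

\begin{theorem}[{Contreras--Martineau--Tassion \cite[Proposition 1.3]{CMT24}}]\label{thm:CMT}
Let $\GG\in\Pol$ and $p>p_c(\GG)$. For all large $N$, with probability at least $1-e^{-\sqrt{10N}}$, an open path joins $B_N$ to the boundary of $B_{10N}$ and there is at most one crossing cluster in $B_{5N}$. In particular, $\PP_{p,\GG}(o\text{ is $N$-bad})\le e^{-\sqrt{10N}}$.
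\end{theorem}

By this theorem, polynomial growth and \eqref{eq:doubling}, for each $p\in[p_0,1]$ there is an $N$ such that, in $\GG$,
\begin{equation}\label{eq:scale}
N\ge n_0(\Delta),\qquad |B_{35N}|\le\Delta|B_N|,\qquad |B_{10N}|\,\PP_p(o\text{ is $N$-bad})<\delta .
\end{equation}
For fixed $N$, these conditions are open in $p$ and involve only the ball of radius $35N$. By compactness of $[p_0,1]$, there is therefore an $N_1$ with the following property: for every $\HH\in\Pol$ with $R(\GG,\HH)\ge k_0:=35N_1$ and every $p\in[p_0,1]$, some $N\le N_1$ satisfies \eqref{eq:scale} in $\HH$. Put $b=D|B_{10N_1}|$. The constants $\Delta,\delta,N_1,k_0,b$ depend only on $\GG$ and $p_0$.

Until the end of Section~\ref{sec:taylor}, we fix such a triple $\HH=(V,E)$, $p$, $N$, and simply say good and bad. The choice $\HH=\GG$ is allowed. Let $K$ denote the union of the infinite clusters, which may be empty.

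\begin{lemma}\label{lem:contour}
To every configuration in which $\Co$ is finite, one can associate a finite set $A\supset\Co$ whose boundary $\Gamma=\partial A$, called the \emph{contour} of the configuration, satisfies the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Gamma$ is $3N$-connected;
\item $\Gamma$ contains every vertex of $K$ adjacent to $\Co$;
\item every $y\in\Gamma$ with $d(o,y)>5N$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0$ be the set of vertices that can be reached from $\Co$ by a path of length at most $N$, open or not, that avoids $K$. It is finite and connected, and it contains $\Co$. Let $A$ be the union of $A_0$ and of the finite components of $V\setminus A_0$. Then $A$ is finite and connected, and $V\setminus A$ is connected because $\HH$ is one-ended. So Proposition~\ref{prop:cut} gives (a). An infinite cluster avoids $A_0$, hence lies in $V\setminus A$. This gives (b).

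Suppose that $y\in\Gamma$ is good and $d(o,y)>5N$. Since $y$ has a neighbour in $A_0$, the cluster $\Co$ meets $B_{N+1}(y)\subset B_{2N}(y)$. It also leaves $B_{5N}(y)$, as it contains $o$. Therefore it contains the unique crossing cluster of $B_{5N}(y)$, and so it meets $B_N(y)$. No infinite cluster meets $B_N(y)$, since it would contain a second crossing cluster. A geodesic from $\Co\cap B_N(y)$ to $y$ thus avoids $K$, whence $y\in A_0$. This contradicts $y\in\partial A$.
\end{proof}

\subsection{A Peierls estimate}

Put $L=10N$. Let $X\subset V$ contain $o$ and be maximal among sets whose points are at mutual distances greater than $L$. Its elements are called \emph{sites}. Let $\pi:V\to X$ map each vertex to a nearest site, so that $d(v,\pi(v))\le L$. Each fibre of $\pi$ has at most $b$ vertices and is incident to at most $b$ edges. Declare two distinct sites \emph{adjacent} if their distance is at most $3L$. Then
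\begin{equation}\label{eq:adj}
d(v,v')\le L\quad\Longrightarrow\quad\pi(v)\text{ and }\pi(v')\text{ are equal or adjacent.}
\end{equation}
At most $\Delta$ sites are equal or adjacent to a given site $x$, because the $N$-balls around them are disjoint subsets of $B_{35N}(x)$.

A site $x$ is \emph{defective} if $B_L(x)$ contains a bad vertex. By \eqref{eq:scale}, this has probability at most $\delta$. It depends only on the edges inside $B_{15N}(x)$, so pairwise non-adjacent sites are defective independently. An \emph{animal} is a finite set of sites that contains $o$ and is connected for our adjacency. For an integer $s\ge0$, an animal $T$ is \emph{$s$-heavy} if it contains at least $|T|/4-\Delta(s+1)$ defective sites.

\begin{lemma}\label{lem:peierls}
For all $m\ge1$ and $s\ge0$, summing over animals, we have
\[
\sum_{|T|=m}\PP_p(T\text{ is $s$-heavy})\le\delta^{-(s+1)}e^{-2m}.
\]
\end{lemma}

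\begin{proof}
An animal of size $m$ is the range of a walk of length $2(m-1)$ from $o$, obtained by going around a spanning tree. So there are at most $\Delta^{2m}$ of them, each with $2^m$ subsets. Any finite set $Y$ of sites contains at least $|Y|/\Delta$ pairwise non-adjacent ones, so it is entirely defective with probability at most $\delta^{|Y|/\Delta}$. The sum is therefore at most $(2\Delta^2)^m\,\delta^{m/(4\Delta)-(s+1)}=\delta^{-(s+1)}e^{-2m}$.
\end{proof}

The next lemma places in a single heavy animal the contours that can be produced by modifying $s$ given edges. These contours may intersect one another in any way.

\begin{lemma}\label{lem:animal}
Let $\omega$ be a configuration and let $F$ be a set of $s\ge0$ edges. Let $\Gamma_1,\dots,\Gamma_n$, with $n\ge 1$, be contours of configurations that agree with $\omega$ outside $F$. Then $W=\pi(\Gamma_1\cup\dots\cup\Gamma_n)$ is contained in an animal that is $s$-heavy in $\omega$.
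\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contour}(a) and \eqref{eq:adj}, each $\pi(\Gamma_i)$ is a connected set of sites. Consequently,
\[
\diam\Gamma_i\le 3L(|W|-1)+2L=3L|W|-L.
\]
Let $\gamma$ be a bi-infinite geodesic with $\gamma(0)=o$. Each $\Gamma_i$ is the boundary of a finite set containing $o$, so it meets both halves of $\gamma$. Let $j$ be the largest integer such that $\gamma(j)$ belongs to some $\Gamma_i$. That contour has diameter at least $j$, so $j/L+1\le3|W|$. Set
\[
T=W\cup\{\pi(\gamma(aL)):a\in\mathbb Z,\ 0\le a\le j/L\}.
\]
Then $o\in T$ and $|T|\le4|W|$. Consecutive vertices $\gamma(aL)$ are at distance $L$, and each $\Gamma_i$ comes within distance $L$ of one of them. By \eqref{eq:adj}, $T$ is an animal.

Let $Z$ consist of $o$ and one endpoint of each edge of $F$. If $y\in\Gamma_i$ and $d(y,Z)>5N$, then $y$ is bad in the configuration defining $\Gamma_i$, by Lemma~\ref{lem:contour}(c). As no edge of $F$ lies inside $B_{5N}(y)$, it is also bad in $\omega$, and $\pi(y)$ is defective in $\omega$. If instead $d(y,Z)\le5N$, then $\pi(y)$ is equal or adjacent to a site of $\pi(Z)$, which leaves at most $\Delta(s+1)$ possibilities. Hence $T$ contains at least $|W|-\Delta(s+1)\ge|T|/4-\Delta(s+1)$ defective sites.
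\end{proof}

Write $\{o\leftrightarrow S_k\}$ for the event that $\Co$ contains a vertex at distance $k$ from $o$.

\begin{corollary}\label{cor:tail}
For all $t\ge0$ and $k\ge1$, we have
\begin{align}
\PP_p(|\Co|<\infty,\ |\Gamma|\ge t)&\le2\delta^{-1}e^{-2t/b},\label{eq:tail}\\
\PP_p(|\Co|<\infty,\ o\leftrightarrow S_k)&\le2\delta^{-1}e^{-k/(3N_1b)}.\label{eq:radius}
\end{align}
\end{corollary}

\begin{proof}
If $|\Gamma|\ge t$, Lemma~\ref{lem:animal} with $F=\varnothing$ provides a $0$-heavy animal of size at least $t/b$. Summing Lemma~\ref{lem:peierls} over $m\ge t/b$ gives \eqref{eq:tail}.

A bi-infinite geodesic through a vertex $v\in\Co$ meets $\Gamma$ on both sides of $v$, so $d(v,\Gamma)\le\frac12\diam\Gamma$. This holds for $o$ too, whence
\begin{equation}\label{eq:diam}
d(o,v)\le2\diam\Gamma\le6N_1|\Gamma|\qquad\text{for all }v\in\Co .
\end{equation}
Thus \eqref{eq:radius} follows from \eqref{eq:tail}.
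\end{proof}

\subsection{The Taylor series of \texorpdfstring{$\theta$}{theta}}\label{sec:taylor}

Let $h$ be the indicator of $\{|\Co|=\infty\}$. We identify a configuration with its set of open edges and, for a function $g$ of the configuration, we set $\nabla_eg(\omega)=g(\omega\cup\{e\})-g(\omega\setminus\{e\})$. These operators commute. For a finite set $F$ of edges, let $\nabla_F=\prod_{e\in F}\nabla_e$. Note that $|\nabla_Fh|\le2^{|F|}$.

\begin{proposition}\label{prop:coeff}
For every $s\ge0$, we have $\displaystyle\sum_{|F|=s}\EE_p|\nabla_Fh|\le\delta^{-1}(2b/\delta)^s$.
\end{proposition}

\begin{proof}
The case $s=0$ is trivial. Let $|F|=s\ge1$, and suppose that $\nabla_Fh(\omega)\neq0$. For each $e\in F$ we have $\nabla_Fh=\nabla_{F\setminus\{e\}}\nabla_eh$, so there is a configuration $\omega_e$ that agrees with $\omega$ outside $F$ and satisfies $\nabla_eh(\omega_e)\ne0$. We may take $e$ closed in $\omega_e$. Then $\Co$ is finite in $\omega_e$, and $e$ joins it to an infinite cluster. By Lemma~\ref{lem:contour}(b), $e$ has an endpoint in the contour of $\omega_e$.

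Apply Lemma~\ref{lem:animal} to these $s$ contours. We obtain an animal $T$, which is $s$-heavy in $\omega$, such that all edges of $F$ are incident to $\pi^{-1}(T)$. For a given animal of size $m$, the number of such sets $F$ is at most $\binom{bm}{s}\le b^sm^s/s!\le b^se^m$. By Lemma~\ref{lem:peierls},
\[
\sum_{|F|=s}\EE_p|\nabla_Fh|\le2^s\sum_{m\ge1}b^se^m\,\delta^{-(s+1)}e^{-2m}\le\delta^{-1}(2b/\delta)^s.\qedhere
\]
\end{proof}

Let $\varepsilon=\min\{\delta/(4b),\,p_0\}$. By Proposition~\ref{prop:coeff}, the series
\[
\Theta_p(z)=\sum_{F\subset E\text{ finite}}\EE_p[\nabla_Fh]\,(z-p)^{|F|}
\]
converges absolutely on the disc $\{|z-p|<\varepsilon\}$. It defines there a holomorphic function bounded in modulus by $2/\delta$.

\begin{lemma}\label{lem:agree}
For every $q\in(p-\varepsilon,p]$, we have $\Theta_p(q)=\theta_\HH(q)$.
\end{lemma}

\begin{proof}
Let $E_n$ be the set of edges inside $B_n$. Let $a_n$ be the probability that $\Co$ is infinite when the edges of $E_n$ have parameter $q$ and all others have parameter $p$. If $M_e^q$ denotes averaging over the state of $e$ with parameter $q$, then $M_e^q=M_e^p+(q-p)\nabla_e$. Operators attached to distinct edges commute, so expanding the product gives
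\begin{equation}\label{eq:russo}
a_n=\EE_p\Big[\Big(\prod_{e\in E_n}M_e^q\Big)h\Big]=\sum_{F\subset E_n}\EE_p[\nabla_Fh]\,(q-p)^{|F|}.
\end{equation}
By absolute convergence, $a_n\to\Theta_p(q)$. On the other hand, $\theta_\HH(q)\le a_n\le\PP_q(o\leftrightarrow S_n)$. The first inequality holds because $q\le p$, and the second because $\{o\leftrightarrow S_n\}$ depends only on $E_n$. Hence $a_n\to\theta_\HH(q)$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\HH\in\Pol$ satisfy $R(\GG,\HH)\ge k\ge k_0$. We now have a function $\Theta_p$ for every $p\in[p_0,1]$, always with the same $\varepsilon$.

\emph{Extension.} Let $\Omega\subset\mathbb C$ be the union of the open discs of radius $\varepsilon/2$ centred on $[p_0,1]$. If the discs centred at $p$ and $p'>p$ meet, then $p'-\varepsilon<p$. By Lemma~\ref{lem:agree}, $\Theta_p$ and $\Theta_{p'}$ coincide on the interval $(p'-\varepsilon,p]$, hence on their common domain, which is convex. The functions $\Theta_p$ therefore patch together into a holomorphic function $f_\HH$ on $\Omega$, with $|f_\HH|\le2/\delta$ and $f_\HH=\theta_\HH$ on $[p_0,1]$. In the same way we obtain $f_\GG$.

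\emph{Comparison on the real line.} The probability of $\{o\leftrightarrow S_k\}$ is the same in $\GG$ and $\HH$. In each graph, it exceeds $\theta(p)$ by the left-hand side of \eqref{eq:radius}. Hence
\begin{equation}\label{eq:real}
|\theta_\HH(p)-\theta_\GG(p)|\le2\delta^{-1}e^{-k/(3N_1b)}\qquad\text{for all }p\in[p_0,1].
\end{equation}

\emph{Comparison in the complex plane.} The map
\[
J(w)=\frac{1+p_0}2+\frac{1-p_0}4\Big(w+\frac1w\Big)
\]
sends the unit circle onto $[p_0,1]$. For $\rho>1$, it sends the circle $\{|w|=\rho\}$ onto an ellipse with foci $p_0$ and $1$, whose interior we denote by $U_\rho$. Fix $\rho>1$, depending only on $p_0$ and $\varepsilon$, such that the closure of $U_{\rho^2}$ lies in $\Omega$, and set $U=U_\rho$.

The function $(f_\HH-f_\GG)\circ J$ is holomorphic near the annulus $\{1\le|w|\le\rho^2\}$. Its modulus is bounded by the right-hand side of \eqref{eq:real} on the inner circle, and by $4/\delta$ on the outer one. By Hadamard's three-circles theorem, it is bounded on $\{|w|=\rho\}$ by the geometric mean of these two numbers. The maximum principle in $U$ now yields
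\[
\sup_U|f_\HH-f_\GG|<3\delta^{-1}e^{-k/(6N_1b)}.
\]
The extensions are unique by the identity theorem, since $U$ is connected. This proves Theorem~\ref{thm:main}.\qed

\section{Uniform tail estimates in the supercritical regime}\label{sec:tails}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $p_0\in(p_c(\GG),1]$. Pick $p_1\in(p_c(\GG),p_0)$ and apply Section~\ref{sec:main} with $p_1$ in place of $p_0$. By \eqref{eq:real}, if $R(\GG,\HH)$ is large enough, then $\theta_\HH(p_1)\ge\eta:=\theta_\GG(p_1)/2>0$. In particular $p_c(\HH)\le p_1<p_0$, and the probability in \eqref{eq:tail} is at most $1-\eta$ for all $p\in[p_0,1]$.

Choose $\alpha\in(0,1)$ so small that $(1-\eta)^{1-\alpha}(2/\delta)^\alpha\le1$. Taking a weighted geometric mean of our two bounds on that probability, we get
\begin{equation}\label{eq:clean}
\PP_{p,\HH}(|\Co|<\infty,\ |\Gamma|\ge t)\le e^{-2\alpha t/b}\qquad\text{for all }t\ge0\text{ and }p\in[p_0,1].
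\end{equation}
By transitivity we may assume that $u=o$. The theorem then follows from \eqref{eq:diam}, with $c=\alpha/(3N_1b)$.\qed

\subsection{Cluster repulsion and cluster size}

Let $\tau(\Co,K)$ be the number of edges joining $\Co$ to $K$, and let $\Phi_\HH(t)=\min\{|\partial A|:t\le|A|<\infty\}$.

\begin{corollary}\label{cor:more}
Let $\GG\in\Pol$ and $p_0\in(p_c(\GG),1]$. There exists $c>0$ such that, for every $\HH\in\Pol$ with $R(\GG,\HH)$ large enough, all $p\in[p_0,1]$ and all $t\ge1$,
\[
\PP_{p,\HH}\big(|\Co|<\infty,\ \tau(\Co,K)\ge t\big)\le e^{-ct}
\quad\text{and}\quad
\PP_{p,\HH}(t\le|\Co|<\infty)\le e^{-c\,\Phi_\HH(t)}.
\]
\end{corollary}

\begin{proof}
When $\Co$ is finite, Lemma~\ref{lem:contour} gives $|\Gamma|\ge\tau(\Co,K)/D$ and $|\Gamma|\ge\Phi_\HH(|\Co|)$. Apply \eqref{eq:clean}.
\end{proof}

\begin{remark}
The first bound is \cite[Theorem 4.5]{MP}. The second becomes the Kesten--Zhang bound \cite[Theorem 4.2]{MP} after inserting the inequality $\Phi_\HH(t)\ge c'\,t^{1-1/d(\HH)}$, where $d(\HH)$ is the growth exponent. This inequality holds uniformly near $\GG$ by \cite[Corollary 1.5]{TT21} and \cite[Proposition 5.1]{TT20}, exactly as in \cite{MP}. We have not revisited the other results of \cite{MP}, which concern invariance under quasi-isometries, anchored isoperimetry and the behaviour of $\theta$ near $p_c$.
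\end{remark}

\end{document}
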